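\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\setcounter{tocdepth}{1}

\title[Potentials and Berge's path partition conjecture]{Potentials and Berge's path partition conjecture for digraphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berge conjectured that every $k$-optimal path partition of a digraph has an orthogonal partial $k$-colouring. We prove two partial results. First, for every digraph and every $k$, the conjecture holds for all paths of order less than $k$ simultaneously with $\lfloor\log_2k\rfloor+1$ of the $k$ colours required on the remaining paths. For $k=2$ this is the theorem of Berger and Hartman. Second, the conjecture and its dual, due to Aharoni, Hartman and Hoffman, hold in full under a parity condition on the cycles. The two conjectures remain open in general.
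\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GK}, Greene and Kleitman extended Dilworth's theorem from one antichain to a union of $k$ antichains. When a poset is replaced by an arbitrary digraph, chains become directed paths and antichains become stable sets. The two extreme cases are classical:
\begin{enumerate}
\item the vertices can be partitioned into at most $\alpha$ paths, where $\alpha$ is the stability number \cite{GM};
\item the vertices can be partitioned into at most $\lambda$ stable sets, where $\lambda$ is the order of a longest path \cite{Gallai,Roy}.
\end{enumerate}

Berge \cite{Berge} proposed a common generalization. The \emph{$k$-norm} of a partition $\mcP$ of the vertices into paths is $\sum_{P\in\mcP}\min\{|P|,k\}$, and $\mcP$ is \emph{$k$-optimal} if its $k$-norm is minimum. A \emph{partial $k$-colouring} gives colours from $\{1,\dots,k\}$ to some of the vertices so that each colour class is stable. It is \emph{orthogonal} to $\mcP$ if every $P\in\mcP$ receives $\min\{|P|,k\}$ different colours.

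\begin{Conjecture}[\cite{Berge}]\label{conj:berge}
Every $k$-optimal path partition of a digraph has an orthogonal partial $k$-colouring.
\end{Conjecture}

Aharoni, Hartman and Hoffman stated a dual version.

\begin{Conjecture}[\cite{AHH}]\label{conj:ahh}
Let $\mcQ$ be a family of $q$ disjoint paths which covers as many vertices as possible. Then the vertices can be partitioned into stable sets so that each of these sets $X$ meets $\min\{|X|,q\}$ paths of $\mcQ$.
\end{Conjecture}

For arbitrary digraphs, Conjecture \ref{conj:berge} is known for $k=1$ \cite{Linial78}, for $k=2$ \cite{BH2}, for $k\ge\lambda-3$ \cite{Herskovics}, and when every path of the partition has order at least $k$ \cite{AH}. It is also known for acyclic digraphs \cite{AHH,Cameron}, bipartite digraphs \cite{Berge}, locally in-semicomplete digraphs \cite{SLSL}, and under a restriction on the intersections of cycles \cite{Sridharan}. Conjecture \ref{conj:ahh} is known for $q=1$; further cases are listed in \cite{SLSL}.

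On the numerical side, the two conjectures imply two inequalities conjectured by Linial \cite{Linial81}. Lei, Shi and Yang \cite{LSY} recently proved both inequalities by a depth-first search. Their stable sets have the right total size, but are not distributed over the paths of a prescribed partition. They also showed that Conjecture \ref{conj:berge} implies Conjecture \ref{conj:ahh}.

In this paper, we work with a prescribed partition. Call a path \emph{long} if its order is at least $k$, and \emph{short} otherwise. We prove the following.
\begin{enumerate}
\item For every digraph and every $k$-optimal partition, there is a partial $k$-colouring which gives distinct colours to all vertices of each short path, and in which $\lfloor\log_2k\rfloor+1$ colour classes meet every long path (Theorem \ref{thm:log}).
\item Both conjectures hold for a family of paths whenever, in each strong component, contracting the long paths leaves no directed cycle of odd length. This is a special case of Theorem \ref{thm:alt}.
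\end{enumerate}
We do not prove either conjecture in general. Conjecture \ref{conj:berge} asks for $k$ in place of $\lfloor\log_2k\rfloor+1$ in (1). The two numbers agree for $k\le2$ and differ by one for $k=3,4$. We know of no earlier bound of this kind which is valid for all digraphs and grows with $k$. Result (2) contains the acyclic case and places no restriction on $k$ or on the way cycles intersect.

Both proofs use the potentials of a network flow problem. These go back to Frank \cite{Frank}, and were applied to digraphs in \cite{BHunified,Herskovics,LSY}. Moving a colour backwards along a path is the device of Gallai and Milgram. The use of a maximal acyclic subdigraph comes from the usual proof of the Gallai--Roy theorem, and our lexicographic choice is in the spirit of Haxell's argument in \cite{Haxell}. What we add are two ways of choosing the acyclic subdigraph, one extremal and one by a fixed point.

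Section 2 sets up the potentials. Section 3 develops the extremal choice and Section 4 the fixed point. The main theorems and their consequences are collected in Section 5.

\section{Combinatorial preliminaries}

\subsection{Notation}
Digraphs are finite and loopless, and may have opposite arcs. Paths and cycles are directed, and $|P|$ is the number of vertices of $P$. We write $[k]=\{1,\dots,k\}$.

Until the end of Section 4 we fix a digraph $D=(V,E)$, an integer $k\ge1$ and a $k$-optimal path partition $\mcP$. Let $\mcL$ be the family of long paths of $\mcP$, and let $U$ be the set of vertices on short paths. For vertices of the same long path, $u<v$ means that $u$ comes before $v$.

Let $E_1$ be the set of arcs of the long paths. Let $E_0$ be a maximal acyclic set of arcs of $D[U]$ which contains the arcs of the short paths. By maximality,
\begin{equation}\label{eq:E0}
\parbox{0.8\textwidth}{two vertices of $U$ which are adjacent, or lie on the same short path, are joined by a path of $E_0$ in one of the two directions.}
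\end{equation}
An arc of $D$ is a \emph{cross arc} if its ends are neither both in $U$ nor on the same long path. The set $E_0\cup E_1$ is acyclic, and none of its paths joins the ends of a cross arc.

\subsection{Potentials}

\begin{Definition}
Let $F\subset E$. A \emph{potential} for $F$ is a pair of functions $a,b:V\to\mathbb{R}$ such that:
\begin{enumerate}
\item[(P1)] $a(v)\ge0$ and $b(v)\le k$ for all $v$;
\item[(P2)] $b(v)\le a(v)+1$ for all $v$, with equality for $v\in U$;
\item[(P3)] on every long path $v_1\cdots v_m$ we have $a(v_1)=0$, $b(v_m)=k$, and $b(v_i)=a(v_{i+1})$ for $i<m$;
\item[(P4)] $b(u)\le a(v)$ for all $uv\in F$.
\end{enumerate}
\end{Definition}

By (P1)--(P3) all values lie in $[0,k]$, so the potentials for $F$ form a compact convex set. We allow $b(v)<a(v)$ on a long path.

The next lemma is standard flow duality; compare \cite[Lemma 2.6]{LSY}. It is the only place where the optimality of $\mcP$ is used.

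\begin{Lemma}\label{lem:potential}
Every acyclic set $F$ with $E_1\subset F\subset E$ has a potential.
\end{Lemma}

\begin{proof}
Form a network with a node $o$ and nodes $v^-,v^+$ for $v\in V$. It has arcs $v^-v^+$ of weight $1$ and capacity $1$. Its other arcs have unbounded capacity: $ov^-$ of weight $0$, $v^+o$ of weight $-k$, and $u^+v^-$ of weight $0$ for $uv\in F$.

Since $F$ is acyclic, every cycle of the network passes through $o$. An integral circulation therefore corresponds to a family $\mcQ$ of disjoint paths of $F$, and its weight is $w(\mcQ)=\sum_{Q\in\mcQ}(|Q|-k)$. Adding the uncovered vertices to $\mcQ$ as trivial paths gives a partition of $k$-norm at most $|V|-w(\mcQ)$. The $k$-norm of $\mcP$ is $|V|-w(\mcL)$. Hence the circulation of $\mcL$ has maximum weight, and its residual network has no cycle of positive weight.

It follows that there is a function $x$ on the nodes with $x(o)=0$ and $x(p')\ge x(p)+\omega$ for each residual arc $pp'$ of weight $\omega$. Put $a(v)=x(v^-)$ and $b(v)=x(v^+)$. The arcs of unbounded capacity give (P1) and (P4). The reversals of the arcs used by $\mcL$ then give (P3), and also (P2) outside $U$. For $v\in U$ the arc $v^-v^+$ gives $b(v)\ge a(v)+1$, and lowering $b(v)$ to $a(v)+1$ preserves all the other conditions.
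\end{proof}

\section{Structure of labelled sequences of cross arcs}

Throughout this section we fix a set $C\subset[k]$ such that
\begin{equation}\label{eq:gap}
2d-c>k\qquad\text{for all }c<d\text{ in }C.
\end{equation}

\subsection{Lower bounds for potentials}
For $v,y\in V$ define $\gamma(v,y)$ as follows.
\begin{itemize}
\item If $v,y\in U$ and $E_0$ contains a possibly trivial path from $v$ to $y$, then $\gamma(v,y)$ is the largest order of such a path.
\item If $y<v$ on a long path, then $-\gamma(v,y)$ is the number of vertices strictly between $y$ and $v$.
\item In all other cases $\gamma(v,y)=-\infty$.
\end{itemize}
For $y\in U$, let $\beta_0(y)$ be the largest order of a path of $E_0$ ending at $y$. For $y$ on a long path, let $\beta_0(y)$ be $k$ minus the number of vertices after $y$. By (P1)--(P4), every potential for a set containing $E_0$ satisfies
\begin{equation}\label{eq:gamma}
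b(y)\ge\beta_0(y),\qquad b(y)\ge a(v)+\gamma(v,y).
\end{equation}

A \emph{labelled sequence} is a finite sequence $S=((u_iv_i,c_i))_{1\le i\le r}$, where $u_iv_i$ is a cross arc and $c_i\in C$. We write $S_{<i}$ for the sequence of its first $i-1$ terms, and put
\[
F(S)=E_0\cup E_1\cup\{u_iv_i\mid 1\le i\le r\},\qquad
\beta_S(y)=\max\Big\{\beta_0(y),\ \max_i\big(c_i+\gamma(v_i,y)\big)\Big\}.
\]
Directly from the definitions, $\beta_S$ is positive on $U$ and strictly increasing along $E_0$. It increases by at most $1$ along an arc of $E_1$, and it is at least $k$ at the last vertex of a long path.

The \emph{height} of $y$ is
\[
h_S(y)=\begin{cases}\beta_S(y),& y\in U,\\ \max_{y'\le y}\beta_S(y'),& y\notin U.\end{cases}
\]
Let $\kappa_S(y)$ be the largest element of $C$ which is at most $h_S(y)$, or $0$ if there is none. Both $h_S$ and $\kappa_S$ are nondecreasing along $E_0\cup E_1$.

\begin{Definition}
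The sequence $S$ is \emph{sound} if $F(S)$ is acyclic and $\beta_{S_{<i}}(u_i)\ge c_i$ for all $i$. In that case $\kappa_S(u_i)\ge c_i$. The $i$-th term is \emph{stale} if $\kappa_S(u_i)>c_i$. A sound sequence without stale terms is \emph{fresh}.
\end{Definition}

The empty sequence is fresh.

\begin{Lemma}\label{lem:sound}
Let $S$ be sound, and let $(a,b)$ be a potential for $F(S)$. Then $b\ge\beta_S$, and $a(v_i)\ge b(u_i)\ge c_i$ for all $i$. In particular:
\begin{enumerate}
\item $\beta_S\le k$, and $\beta_S\le1$ at the first vertex of a long path;
\item if $v_i\in U$, then $\beta_S(v_i)\ge c_i+1$;
\item if $v_i\notin U$, then $v_i$ has a predecessor on its path, at which $\beta_S\ge c_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $b\ge\beta_{S_{<i}}$, then $a(v_i)\ge b(u_i)\ge c_i$, and \eqref{eq:gamma} gives $b\ge\beta_{S_{<i+1}}$. The first assertions follow by induction. A potential exists by Lemma \ref{lem:potential}, so (1) follows from (P1)--(P3). Since $a(v_i)\ge1$, the vertex $v_i$ is not the first vertex of a long path. Now (2) and (3) follow from the definition of $\gamma$.
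\end{proof}

\subsection{The colouring attached to a sequence}
Let $S$ be sound. Give each $z\in U$ the colour $\beta_S(z)\in[k]$. For each $c\in C$ and each long path, give the colour $c$ to the first vertex $y$ of the path with $\beta_S(y)\ge c$. By Lemma \ref{lem:sound}(1), and since $\beta_S$ increases by at most $1$ along the path, this vertex satisfies
\[
\beta_S(y)=h_S(y)=c.
\]
Different colours therefore go to different vertices. We call this assignment $\chi_S$.

By \eqref{eq:E0}, the vertices of a short path receive distinct colours, and so do adjacent vertices of $U$. Hence an arc whose ends have the same colour is a cross arc, and that colour lies in $C$.

\begin{Lemma}\label{lem:extend}
Let $S$ be fresh, and let $uv$ be an arc whose ends both have colour $c$ under $\chi_S$. Let $S'$ be obtained by appending $(uv,c)$ to $S$. Then:
\begin{enumerate}
\item $S'$ is sound;
\item $h_{S'}\ge h_S$, with strict inequality at some vertex;
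\item if $h_{S'}(y)\ge d>h_S(y)$, then $\beta_{S'}(y)\ge d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\beta_S(u)=c$, so it suffices to show that $F(S)$ contains no path from $v$ to $u$. Suppose that $R$ is such a path. By freshness and Lemma \ref{lem:sound}, we have $\kappa_S(u_i)=c_i\le\kappa_S(v_i)$ for all $i$. So $\kappa_S$ is nondecreasing along $R$. It equals $c$ at both ends, and hence everywhere on $R$.

As $uv$ is a cross arc, $R$ uses one of the arcs $u_iv_i$. Take the last such arc on $R$. Then $c_i=c$, and the part of $R$ from $v_i$ to $u$ lies in $E_0\cup E_1$. If $v_i\in U$, then $\beta_S(u)\ge\beta_S(v_i)\ge c+1$, which is false. Otherwise $v_i\le u$ on a long path, and the predecessor of $v_i$ has $\beta_S\ge c$. This contradicts the choice of $u$ as the first such vertex of its path.

(2) The weak inequality is clear. If $v\in U$, then the height of $v$ rises from $c$ to at least $c+1$. Otherwise $v$ has a predecessor, by Lemma \ref{lem:sound} applied to $S'$, and its height rises from less than $c$ to at least $c$.

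(3) This is clear for $y\in U$. Otherwise some $y'\le y$ satisfies $\beta_{S'}(y')\ge d>\beta_S(y')$, so that $c+\gamma(v,y')\ge d$. Thus $y'<v$ and $d\le c$. Since $h_S(y)<d\le c=h_S(v)$, we also have $y<v$. Therefore
\[
\beta_{S'}(y)\ge c+\gamma(v,y)\ge c+\gamma(v,y')\ge d.\qedhere
\]
\end{proof}

\subsection{Removing stale terms}
The sequence $S'$ may have stale terms. The tail of such a term has risen well above its label, so every bound deduced from that term can be improved by the same amount. Since potentials never exceed $k$, these bounds must be small, and we can afford to discard them.

\begin{Lemma}\label{lem:prune}
In the situation of Lemma \ref{lem:extend}, suppose that $S'$ is not fresh. Then there are a fresh sequence $S''$ and an element $d\in C$ such that
\begin{enumerate}
\item $\{y\mid h_{S''}(y)\ge e\}=\{y\mid h_{S'}(y)\ge e\}$ for all $e\ge d$;
\item some vertex $y$ satisfies $h_{S'}(y)\ge d>h_S(y)$.
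\end{enumerate}
\end{Lemma}

\begin{proof}
Write $S'=((u_iv_i,c_i))_i$, and fix a potential $(a,b)$ for $F(S')$. For a stale term put $d_i=\kappa_{S'}(u_i)>c_i$. Let $d$ be the largest $d_i$, and put $g=k-d+1$.

Every term of $S'$, including the last one, has $\kappa_S(u_i)=c_i$. So for a stale term $h_{S'}(u_i)\ge d_i>h_S(u_i)$, which proves (2). Lemmas \ref{lem:sound} and \ref{lem:extend}(3) give $b(u_i)\ge\beta_{S'}(u_i)\ge d_i$. By \eqref{eq:gap} we have $d_i-c_i\ge k-d_i+1\ge g$. Hence every stale term satisfies
\begin{equation}\label{eq:surplus}
b(u_i)\ge c_i+g.
\end{equation}

Go through the terms of $S'$ in order. Keep the $i$-th term if it is not stale in $S'$ and $\beta_T(u_i)\ge c_i$, where $T$ consists of the terms kept so far. Discard it otherwise. The resulting sequence $S''$ is sound by construction. It is fresh because $h_{S''}\le h_{S'}$.

We claim that \eqref{eq:surplus} holds for every discarded term, and use induction on $i$. Suppose that the $i$-th term is discarded but not stale. Then $\beta_{S'_{<i}}(u_i)\ge c_i>\beta_T(u_i)$, so $c_j+\gamma(v_j,u_i)\ge c_i$ for some discarded term with $j<i$. By \eqref{eq:gamma} and (P4),
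\[
b(u_i)\ge a(v_j)+\gamma(v_j,u_i)\ge b(u_j)+\gamma(v_j,u_i)\ge c_i+g.
\]
This proves the claim.

Now let $y$ be a vertex with $\beta_{S''}(y)<\beta_{S'}(y)$. Then $\beta_{S'}(y)=c_j+\gamma(v_j,y)$ for some discarded term, and the same calculation gives
\[
k\ge b(y)\ge\beta_{S'}(y)+g.
\]
So $\beta_{S'}(y)<d$. For $e\ge d$, the functions $\beta_{S'}$ and $\beta_{S''}$ are therefore at least $e$ at the same vertices, and (1) follows.
\end{proof}

\begin{Proposition}\label{prop:fresh}
There is a fresh sequence $S$ for which $\chi_S$ is a partial $k$-colouring.
\end{Proposition}

\begin{proof}
Let $N_e(S)$ be the number of vertices of height at least $e$. The \emph{signature} of $S$ is the list of the numbers $N_e(S)$ for $e\in C$, in decreasing order of $e$, followed by $\sum_yh_S(y)$. For sound sequences $\beta_S$ is an integer function with $\beta_0\le\beta_S\le k$, so there are finitely many signatures. Choose a fresh $S$ whose signature is lexicographically largest.

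Suppose that some arc has both ends of the same colour, and form $S'$ as in Lemma \ref{lem:extend}. If $S'$ is fresh, then its signature is larger, by part (2) of that lemma. Otherwise Lemma \ref{lem:prune} gives a fresh $S''$ with $N_e(S'')\ge N_e(S)$ for all $e\ge d$ and $N_d(S'')>N_d(S)$. Both cases contradict the choice of $S$.
\end{proof}

\section{Alternating families of paths}

The intersection of a path with a strong component is empty or a subpath. We call the nonempty intersections the \emph{segments} of the path.

\begin{Definition}\label{def:alt}
A family of disjoint paths of $D$ is \emph{alternating} if each of their segments can be given a type, $A$ or $B$, so that in every strong component $K$:
\begin{enumerate}
\item no arc of $K$ joins two different segments of the same type;
\item no vertex of $K$ outside the paths has both an in-neighbour on a segment of type $A$ in $K$ and an out-neighbour on a segment of type $B$ in $K$.
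\end{enumerate}
\end{Definition}

In this section we assume that $\mcL$ is alternating. We write $A$ and $B$ also for the sets of vertices on segments of the two types, so that $V=A\sqcup B\sqcup U$.

A cross arc is \emph{soft} if it lies in a strong component, and its tail is in $A$ or its head is in $B$. By Definition \ref{def:alt}(1), a soft arc goes from $A$ to $B$, from $A$ to $U$, or from $U$ to $B$. By Definition \ref{def:alt}(2), no vertex of $U$ is both the head of a soft arc and the tail of a soft arc.

Let $H$ consist of $E_0\cup E_1$ and all cross arcs which are not soft. Inside a strong component, a cross arc of $H$ goes from $B$ to $U$, from $B$ to $A$, or from $U$ to $A$. A cycle of $H$ could thus contain no cross arc, and so $H$ is acyclic.

For a potential $x=(a,b)$ for $H$, define the \emph{key} of a vertex by
\[
\pi_x(v)=\begin{cases}
\max_{v'\le v}a(v'),& v\in A,\\
\min_{v'\ge v}b(v'),& v\in B,\\
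b(v),& v\in U\text{ is the head of a soft arc},\\
a(v),& v\in U\text{ otherwise},
\end{cases}
\]
where $v'$ ranges over the segment containing $v$. For a soft arc put $\Delta_x(uv)=\pi_x(v)-\pi_x(u)$. This depends continuously on $x$.

\begin{Lemma}\label{lem:acyclic}
For every potential $x$ for $H$, the set $H\cup\{e\text{ soft}\mid\Delta_x(e)>0\}$ is acyclic.
\end{Lemma}

\begin{proof}
Let $uv$ be an arc of $H$ inside a strong component. If $uv\in E_1$, then $\pi_x(u)\le\pi_x(v)$ by definition. Otherwise $u\in B\cup U$ and $v\in A\cup U$, so
\[
\pi_x(u)\le b(u)\le a(v)\le\pi_x(v).
\]
A cycle in the given set lies in a strong component, and it contains a soft arc because $H$ is acyclic. The key is nondecreasing along the cycle and strictly increases on that arc, which is impossible.
\end{proof}

\begin{Proposition}\label{prop:fixed}
There is a potential $x=(a,b)$ for $H$ such that $b(u)\le a(v)$ for every soft arc $uv$ with $\Delta_x(uv)>0$.
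\end{Proposition}

\begin{proof}
Let $X$ be the set of potentials for $H$. Let $\mathcal{T}$ be the family of sets $T$ of soft arcs such that $H\cup T$ is acyclic. By Lemma \ref{lem:potential}, for each $T\in\mathcal{T}$ we may choose a potential $x_T\in X$ for $H\cup T$. In particular $X$ is nonempty, as well as compact and convex.

Fix $\varepsilon>0$ and put
\[
\mu_T(x)=\prod_{e\text{ soft},\ e\notin T}\max\{0,\varepsilon-\Delta_x(e)\}.
\]
By Lemma \ref{lem:acyclic}, the set $T=\{e\mid\Delta_x(e)>0\}$ belongs to $\mathcal{T}$, and for this set $\mu_T(x)>0$. Hence
\[
x\longmapsto\frac{\sum_{T\in\mathcal{T}}\mu_T(x)\,x_T}{\sum_{T\in\mathcal{T}}\mu_T(x)}
\]
is a continuous map from $X$ to itself. By Brouwer's theorem it has a fixed point $x^\varepsilon$. A soft arc with $\Delta_{x^\varepsilon}(e)\ge\varepsilon$ lies in every $T$ with $\mu_T(x^\varepsilon)>0$. So $x^\varepsilon$ satisfies the inequality (P4) on this arc.

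Let $x$ be the limit of the points $x^\varepsilon$ along a suitable sequence $\varepsilon\to0$. If $\Delta_x(e)>0$, then $\Delta_{x^\varepsilon}(e)\ge\varepsilon$ for all small $\varepsilon$ in this sequence. Therefore $x$ satisfies (P4) on $e$.
\end{proof}

\begin{Proposition}\label{prop:round}
The partition $\mcP$ has an orthogonal partial $k$-colouring.
\end{Proposition}

\begin{proof}
Take $x=(a,b)$ from Proposition \ref{prop:fixed}. Choose $\theta\in(0,1)$ so that no value of $a$ or $b$ lies in $\theta+\mathbb{Z}$, and put $t_c=c-1+\theta$ for $c\in[k]$.

For $z\in U$, exactly one $t_c$ lies between $a(z)$ and $b(z)$, and we give $z$ the colour $c$. If a nontrivial path of $E_0$ leads from $z$ to $z'$, then $b(z)\le a(z')$. By \eqref{eq:E0}, adjacent vertices of $U$ receive different colours, and so do the vertices of a short path.

Now fix a long path and $c\in[k]$. By (P3), the path has a segment with $a<t_c$ at its first vertex and $b>t_c$ at its last vertex. We choose one such segment.
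\begin{itemize}
\item If it has type $A$, give the colour $c$ to its first vertex $v$ with $b(v)>t_c$. By (P3), $\pi_x(v)<t_c$.
\item If it has type $B$, give the colour $c$ to its last vertex $v$ with $a(v)<t_c$. By (P3), $\pi_x(v)>t_c$.
\end{itemize}
In both cases $a(v)<t_c<b(v)$. By (P2), no vertex is chosen for two colours. So every long path receives each of the $k$ colours exactly once.

Suppose that both ends of an arc $uv$ have colour $c$. Then $uv$ is a cross arc, and $b(u)>t_c>a(v)$. Thus $uv\notin H$, so $uv$ is soft. Either $u\in A$, or $u\in U$ and $\pi_x(u)=a(u)$; in both cases $\pi_x(u)<t_c$. Either $v\in B$, or $v\in U$ and $\pi_x(v)=b(v)$; in both cases $\pi_x(v)>t_c$. Hence $\Delta_x(uv)>0$, and Proposition \ref{prop:fixed} gives $b(u)\le a(v)$. This is a contradiction.
\end{proof}

\section{The main theorems}

\begin{Theorem}\label{thm:log}
Let $\mcP$ be a $k$-optimal path partition of an arbitrary digraph. Then there is a partial $k$-colouring such that:
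\begin{enumerate}
\item all vertices of each path of $\mcP$ of order less than $k$ are coloured, with distinct colours;
\item at least $\lfloor\log_2k\rfloor+1$ colour classes meet every path of $\mcP$ of order at least $k$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take
\[
C=\{k+1-2^j\mid 0\le j\le\lfloor\log_2k\rfloor\}\subset[k].
\]
If $c<d$ are elements of $C$ and $d=k+1-2^j$, then $c\le k+1-2^{j+1}$, so $2d-c\ge k+1$. Thus \eqref{eq:gap} holds. The colouring $\chi_S$ of Proposition \ref{prop:fresh} satisfies (1), and it uses every colour of $C$ on every long path.
\end{proof}

For $k=1,2$ we have $C=[k]$, so we recover the theorems of Linial \cite{Linial78} and of Berger and Hartman \cite{BH2}. For $k=3$ and $k=4$ the sets are $\{2,3\}$ and $\{1,3,4\}$, and only one colour is missing from the long paths.

\begin{Theorem}\label{thm:alt}
Let $D$ be a digraph.
\begin{enumerate}
\item Conjecture \ref{conj:berge} holds for every $k$-optimal path partition of $D$ whose long paths form an alternating family.
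\item Conjecture \ref{conj:ahh} holds for every alternating family of $q$ disjoint paths of $D$ which covers as many vertices as possible.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:round}.

For (2) we use a reduction of Lei, Shi and Yang. Let $\mcQ=\{Q_1,\dots,Q_q\}$ be the family and $n=|V|$; we may assume $n\ge2$. Form $\widetilde D$ by adding $q$ disjoint transitive tournaments of order $n$, together with all arcs from these tournaments to $V$. Let $\widetilde Q_i$ be the Hamilton path of the $i$-th tournament followed by $Q_i$. Let $\widetilde{\mcP}$ consist of the paths $\widetilde Q_i$ and of the remaining vertices as trivial paths.

By \cite[Lemma 3.1]{LSY}, whose hypothesis holds because $(q+1)(n+1)>n$, the partition $\widetilde{\mcP}$ is $n$-optimal. By \cite[Lemma 3.2]{LSY}, a partial $n$-colouring of $\widetilde D$ orthogonal to $\widetilde{\mcP}$ yields a partition of $V$ as required in Conjecture \ref{conj:ahh}.

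The long paths of $\widetilde{\mcP}$ are the $\widetilde Q_i$. The strong components of $\widetilde D$ are those of $D$ and the single new vertices. So the $\widetilde Q_i$ form an alternating family, and part (1) applies.
\end{proof}

\begin{Corollary}
Let $\mcQ$ be either the family of long paths of a $k$-optimal partition, or a family of $q$ disjoint paths covering as many vertices as possible. Suppose that each strong component $K$ satisfies one of the following conditions:
\begin{enumerate}
\item after the segments of $\mcQ$ in $K$ are contracted and loops are deleted, $K$ has no cycle of odd length;
\item $K$ contains exactly two segments $L$ and $L'$ of $\mcQ$, and no vertex of $K$ outside them has both an in-neighbour on $L$ and an out-neighbour on $L'$.
\end{enumerate}
Then Conjecture \ref{conj:berge}, respectively Conjecture \ref{conj:ahh}, holds for the partition or family in question.
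\end{Corollary}

\begin{proof}
In case (1) the contracted digraph is strong and has no odd cycle, so it is bipartite. Give each segment the type determined by its side. Adjacent segments then have different types, and all segments adjacent to a given uncovered vertex have the same type. In case (2) give $L$ type $A$ and $L'$ type $B$. Thus $\mcQ$ is alternating, and Theorem \ref{thm:alt} applies.
\end{proof}

In case (2) the arcs between $L$ and $L'$ are unrestricted. In particular, Conjecture \ref{conj:ahh} holds for two paths unless uncovered vertices link them, by paths of order three, in both directions.

\begin{Remark}
Each method has a definite limit. Condition \eqref{eq:gap} is used only in Lemma \ref{lem:prune}, and it fails for $k=3$ and $C=\{1,2,3\}$. There, discarding a stale term of label $1$ may lower a vertex of height $2$, so the signature need not increase. The method of Section 4 does not apply to a directed triangle whose vertices lie on three different long paths. We do not know whether $\lfloor\log_2k\rfloor+1$ in Theorem \ref{thm:log} can be replaced by a fixed positive fraction of $k$.
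\end{Remark}

\end{document}
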